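\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ann}{Ann}

\title[A short proof of prime separation]{A short proof of Cimpri\v c's prime separation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cimpri\v c proved that semiprime submodules of arbitrary modules are
intersections of prime submodules when the ring has ACC on semiprime
two-sided ideals, and also when its principal two-sided ideals are
finitely generated as left ideals. We deduce both cases from one short
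lemma. Its proof applies Zorn's lemma once, to the submodules that
pass the test for primeness at a prescribed set of elements. The
same argument covers locally Noetherian modules and modules over PI
rings.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Prime-separated rings}

Krull's theorem recovers a radical ideal of a commutative ring from the
prime ideals above it. For left ideals and submodules over a
noncommutative ring, the analogous statement needs a hypothesis
\cite{Cex}. This note gives a short proof that the two hypotheses
found in \cite{Csep} suffice.

Rings have an identity, and modules are unital left modules. As in
\cite{Hansen,Csep}, we call a left ideal $I$ of $R$ \emph{semiprime} if
$aRa\subseteq I$ forces $a\in I$, and \emph{prime} if $I\ne R$ and
$aRb\subseteq I$ forces $a\in I$ or $b\in I$. The corresponding notions
for submodules are recalled in Definition~\ref{def:prime}. A module is
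\emph{prime-separated} when each of its semiprime submodules is an
intersection of prime ones, the empty intersection being the whole
module. The following is the main theorem of \cite{Csep}.

\begin{mainthm}[Cimpri\v c]\label{thm:main}
Assume that the ring $R$ has one of these two properties:
\begin{enumerate}
\item[(i)] the semiprime two-sided ideals of $R$ satisfy ACC;
\item[(ii)] for each $a\in R$, the ideal $RaR$ is a finitely generated
left ideal.
\end{enumerate}
Then a submodule $N$ of an arbitrary $R$-module $M$ is semiprime exactly
when it equals the intersection of the prime submodules of $M$ that
contain it. In particular, semiprime $R$-modules are subdirect products
of prime $R$-modules, and each semiprime left ideal of $R$ equals the
intersection of the prime left ideals above it.
\end{mainthm}

\subsection{The method}

A proper submodule $P$ of $Q$ is prime when
\begin{equation}\label{eq:test}
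 aRx\subseteq P\quad\Longrightarrow\quad aQ\subseteq P
 \qquad(a\in R)
\end{equation}
holds for every $x\notin P$. We fix a set $X\subseteq Q$ and consider
the submodules that are disjoint from $X$ and satisfy \eqref{eq:test}
for $x\in X$ only. Semiprimeness of $Q$ supplies one such submodule,
and a maximal one satisfies \eqref{eq:test} for every $x\notin P$
(Lemma~\ref{lem:separation}). The two hypotheses of
Theorem~\ref{thm:main} affect only the choice of $X$.

The proof in \cite{Csep} has two stages. The first finds a submodule
that is a prime module, and the second turns it into a prime quotient
by Zorn's lemma and a lemma on essential extensions
\cite[Lemmas~2.6 and~2.9]{Csep}. Under~(ii), the first stage needs a
further application of Zorn's lemma, to semiprime submodules. One must
therefore show that semiprimeness survives unions of chains and
passage from $Q$ to $Q/\{m:Jm=0\}$ for two-sided ideals $J$
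\cite[Subsection~2.4]{Csep}. The submodules that we use need not be
semiprime, so neither verification is required. Under~(ii) the first
stage disappears altogether, and essential extensions are not needed
in either case.

\subsection{Related work and organization}

For commutative rings, prime separation was proved for finite free
modules in \cite{Cfree}, for finitely generated modules by Aryapoor
\cite{Aryapoor}, and for all modules in \cite{Ccomm}, by means of
minimal prime ideals. The paper \cite{Cex} proves it over countably
generated algebras and disproves it over free algebras on uncountably
many generators.

Several ingredients below come from \cite{Csep}: the elementary facts
of Subsection~\ref{subsec:definitions}, the comparison of left ideals
with submodules, the starting submodule $TQ$, the choice of a maximal
annihilator under~(i), and the use of finite generation along a chain
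under~(ii). Enlarging a maximal object by a colon operation is the
classical way to prove that it is prime; see \cite{LR} for ideals and
\cite[Lemma~2.14]{Csep} in the present setting. Submodules maximal with
respect to avoiding a suitable set appear in
\cite[Proposition~2.15]{BBY} and \cite[Section~3]{Cex}. Our contribution
is to impose \eqref{eq:test} on $X$ as part of the maximality condition.

Section~\ref{sec:separation} proves Theorem~\ref{thm:main} from the
definitions. Section~\ref{sec:further}, which is not needed for that
proof, recovers two other separation results of \cite{Csep}. We do not
treat the results of that paper on involutions, Jacobson properties or
free algebras.

\section{Prime separation}\label{sec:separation}

\subsection{Prime and semiprime submodules}\label{subsec:definitions}

We keep the definitions of \cite[Definition~2.1]{Csep}; for their
origins see \cite{Dauns,Jirasko}. The annihilator $\Ann(L)$ of a module
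$L$ is a two-sided ideal, and $\Ann(Rx)=\{a\in R:aRx=0\}$.

\begin{definition}[Prime and semiprime modules]\label{def:prime}
A module $Q$ is \emph{prime} if $Q\ne0$ and $\Ann(L)=\Ann(Q)$ for all
nonzero submodules $L$. It is \emph{semiprime} if $L\cap\Ann(L)Q=0$ for
all submodules $L$. A submodule $N$ of $M$ is called prime, or
semiprime, when the module $M/N$ is so.
\end{definition}

Every nonzero module contains a nonzero cyclic submodule. Hence a
proper submodule $P$ of $Q$ is prime if and only if \eqref{eq:test}
holds for all $x\in Q\setminus P$.

\begin{lemma}[Annihilators]\label{lem:ann}
If $L$ is a submodule of a semiprime module $Q$, then the ideal
$\Ann(L)$ is semiprime.
\end{lemma}

\begin{proof}
If $aRaL=0$, then $a$ annihilates the submodule $H=RaL$. Therefore
$aL\subseteq H\cap\Ann(H)Q=0$.
\end{proof}

\subsection{The separation lemma}

In the next lemma the ring $R$ is arbitrary.

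\begin{lemma}[Separation]\label{lem:separation}
Let $Q$ be a semiprime module and $X$ a nonempty set of nonzero elements
of $Q$ such that
\begin{enumerate}
\item[(a)] the modules $Rx$, $x\in X$, all have the same annihilator $T$;
\item[(b)] for $a\in R$ and $x\in X$, the submodule $RaRx$ meets $X$ or
is finitely generated.
\end{enumerate}
Then some prime submodule of $Q$ is disjoint from $X$.
\end{lemma}

\begin{proof}
Call a submodule $P\subseteq Q$ \emph{admissible} if $P\cap X=\emptyset$
and
\[
 aRx\subseteq P\quad\Longrightarrow\quad aQ\subseteq P
 \qquad(a\in R,\ x\in X).
\]

\emph{Step 1: $TQ$ is admissible.} For $x\in X$, semiprimeness and~(a)
give $Rx\cap TQ=0$. So $x\notin TQ$, and $aRx\subseteq TQ$ forces
$aRx=0$. The latter means $a\in T$, whence $aQ\subseteq TQ$.

\emph{Step 2: the union $P$ of a nonempty chain of admissible submodules
is admissible.} Clearly $P\cap X=\emptyset$. If $aRx\subseteq P$ with
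$x\in X$, then $RaRx$ misses $X$, so it is finitely generated by~(b). It
therefore lies in one member of the chain, and that member contains
$aQ$.

By Zorn's lemma there is a maximal admissible submodule $P$. It is
proper, since $X\ne\emptyset$.

\emph{Step 3: $P$ is prime.} Let $aQ\not\subseteq P$. We must show that
the submodule
\[
 P'=\{m\in Q:aRm\subseteq P\}\supseteq P
\]
equals $P$. Since $P$ is admissible and $aQ\not\subseteq P$, we have
$P'\cap X=\emptyset$. Moreover, for $b\in R$ and $x\in X$,
admissibility of $P$ applied to each element of $aRb$ gives
\[
 bRx\subseteq P'
 \quad\Longrightarrow\quad (aRb)Rx\subseteq P
 \quad\Longrightarrow\quad (aRb)Q\subseteq P
 \quad\Longrightarrow\quad bQ\subseteq P'.
\]
Thus $P'$ is admissible, and $P'=P$ by maximality.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Q=M/N$. The prime submodules of $Q$ correspond to those of $M$
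containing $N$. So the claim is that $Q$ is semiprime exactly when its
prime submodules intersect in zero.

Let $Q$ be semiprime and $0\ne q\in Q$. It suffices to find
$X\subseteq Rq$ as in Lemma~\ref{lem:separation}, because a submodule
disjoint from such an $X$ cannot contain $q$.

Under~(ii), take $X=\{q\}$. Each $RaRq$ is an image of the left ideal
$RaR$, hence is finitely generated.

Under~(i), Lemma~\ref{lem:ann} lets us choose, among the nonzero
submodules of $Rq$, one whose annihilator is maximal. Call it $L$ and
take $X=L\setminus\{0\}$. For $x\in X$, maximality gives
$\Ann(Rx)=\Ann(L)$, and each $RaRx\subseteq L$ is zero or meets $X$.

Conversely, let $L$ be any submodule of $Q$. A prime submodule that does
not contain $L$ contains $\Ann(L)Q$, by \eqref{eq:test}. So
$L\cap\Ann(L)Q$ lies in every prime submodule, and it vanishes if these
intersect in zero. This proves the equivalence.

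It follows that a semiprime module $Q$ embeds as a subdirect product in
$\prod_PQ/P$, where $P$ runs over its prime submodules.

Finally, let $I$ be a semiprime left ideal and $L$ a submodule of $R/I$.
An element of $L\cap\Ann(L)(R/I)$ has the form $t+I$ with $t\in\Ann(L)$.
Then $t$ kills $R(t+I)\subseteq L$, so $tRt\subseteq I$ and $t\in I$.
Hence $R/I$ is a semiprime module, and $I$ is an intersection of prime
submodules $P$ of ${}_RR$. These are prime left ideals: if
$aRb\subseteq P$ and $b\notin P$, then $a\in aR\subseteq P$.
\end{proof}

\begin{remark}[Admissible versus semiprime]
For $Q={}_RR$ and $X=\{1\}$, every proper left ideal is admissible,
whether or not it is semiprime. Step~3 then reduces to the familiar
fact that maximal left ideals are prime. In general, admissibility
says that each $x\in X$ is nonzero in $Q/P$ and generates a submodule
with the same annihilator as $Q/P$, just as a generator of $Q/P$ would.
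\end{remark}

\section{Locally Noetherian modules and PI rings}\label{sec:further}

\subsection{Locally Noetherian modules}

Under~(ii) we used only finite generation of the modules $RaRq$. This
gives \cite[Corollary~2.11]{Csep} without recourse to uniform
submodules.

\begin{corollary}[Locally Noetherian modules]
Over any ring, a module $M$ with Noetherian cyclic submodules is
prime-separated.
\end{corollary}

\begin{proof}
Let $N\subseteq M$ be semiprime and $0\ne q\in M/N$. Since $Rq$ is
Noetherian, Lemma~\ref{lem:separation} applies to $M/N$ with $X=\{q\}$.
\end{proof}

\subsection{PI rings}

By a PI ring we mean a ring with a multilinear identity over
$\mathbb Z$ in which some coefficient is $1$. We quote two standard
facts \cite[Section~6.1]{Rowen}. Let $B\ne0$ be a semiprime PI ring of
PI-degree $n$, and put $t=n^2$. First, every multilinear polynomial over
$\mathbb Z$ that is alternating in $t+1$ variables vanishes on $B$.
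Second, there is a multilinear polynomial $g(u_1,\ldots,u_t;\mathbf v)$
over $\mathbb Z$, alternating in the $u_i$, whose values on $B$ lie in
the centre $Z(B)$ and are not all zero.

Fix a nonzero value $c=g(b_1,\ldots,b_t;\mathbf d)$. The polynomial
$\sum_{i=0}^t(-1)^ig(u_0,\ldots,\widehat{u_i},\ldots,u_t;\mathbf v)u_i$
is alternating in $u_0,\ldots,u_t$, so it vanishes on $B$. Substituting
$\mathbf v=\mathbf d$, $u_i=b_i$ for $i\ge1$, and an arbitrary element
of $B$ for $u_0$, we obtain the well-known inclusion
\begin{equation}\label{eq:PI}
 cB\subseteq Z(B)b_1+\cdots+Z(B)b_t.
\end{equation}
It yields the first assertion of \cite[Theorem~4.3]{Csep} without
localization.

\begin{proposition}[PI rings]
All modules over a PI ring $R$ are prime-separated.
\end{proposition}

\begin{proof}
Let $Q$ be semiprime and $0\ne q\in Q$. Then $Rq$ is a faithful module
over $B=R/\Ann(Rq)$, which is a nonzero semiprime PI ring by
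Lemma~\ref{lem:ann}. Choose $c$ and the $b_i$ as in \eqref{eq:PI}, and
put $X=\{c^kq:k\ge1\}\subseteq Rq$.

An element $b\in B$ annihilates $Rc^kq$ exactly when $bc^k=0$. This is
equivalent to $bc=0$, since $(BbcB)^k\subseteq Bbc^kB$ and $B$ is
semiprime. Hence condition~(a) of Lemma~\ref{lem:separation} holds, and
$0\notin X$ because $c\ne0$.

Condition~(b) was used only in Step~2, which we now check directly. Let
$x\in X$, and suppose that $aRx$ lies in the union of a nonempty chain
of admissible submodules. One member $P$ of the chain contains
$ab_1x,\ldots,ab_tx$. By \eqref{eq:PI},
\[
 aR(cx)\subseteq\sum_{i=1}^tZ(B)\,ab_ix\subseteq P,
\]
and $cx\in X$ gives $aQ\subseteq P$. So the union is admissible.
Steps~1 and~3 now provide a prime submodule disjoint from $X$, and it
does not contain $q$.
\end{proof}

\end{document}
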